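\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{warning}[theorem]{Warning}

\DeclareMathOperator{\vol}{vol}
\newcommand{\dbs}{\mathbin{\backslash\!\backslash}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Lower Bounds on Volumes of Hyperbolic 3-Manifolds via a Gluing of Least Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams, Capovilla-Searle, Li, Li, McErlean, Simons, Stewart and Wang cut a 3-manifold along surfaces with a common axis, and obtain hyperbolicity and a lower bound on volume from the pieces. We give a short proof of their theorem in its general form. The bound follows from choosing, among finitely many ways to reglue the pieces, one of least volume. We also correct the criterion for equality, which needs a condition on angles.
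\end{abstract}

\maketitle

\section{Introduction}

All 3-manifolds in this paper are compact and smooth, and neither they nor the surfaces in them need be connected. We call a 3-manifold \emph{hyperbolic} if, after its torus and Klein bottle boundary components are deleted, it has a complete hyperbolic metric of finite volume with totally geodesic boundary. A totally geodesic surface is required to meet that boundary orthogonally. The phrase \emph{torus boundary} allows the boundary to be empty, and $N\dbs W$ denotes $N$ cut open along $W$.

Lower bounds on volume can be read from a diagram for several classes of links, such as alternating links \cite{LackenbyVol} and Montesinos links \cite{FP}. In \cite{Adams}, much sharper bounds are obtained from the volumes of tangles. Suppose that a link in $S^3$ is a cycle of $2m$ tangles arranged around an axis. Reflecting any one tangle repeatedly around the axis gives a symmetric link, its \emph{replicant}. If the $2m$ replicants are hyperbolic, then so is the original link, and its volume is at least the average of theirs. The main theorem of \cite{Adams}, which is Theorem \ref{main} below, extends this to any 3-manifold cut along $m$ surfaces with a common axis.

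We use three standard results. The first is the cut-and-paste theorem on which \cite{Adams} is also based, stated here in terms of doubles. It is due to Agol, Storm and Thurston \cite[Thm.~9.1]{AST} and to Calegari, Freedman and Walker \cite[Thm.~5.5]{CFW}.

\begin{theorem}\label{doubling}
Let $N$ be an orientable 3-manifold with torus boundary, and let $W$ be a properly embedded two-sided surface. Let $N^W$ be the double of $N\dbs W$ along the two copies of $W$. If $N^W$ is hyperbolic, then $N$ is hyperbolic and
\[
2\vol(N)\geq\vol(N^W).
\]
If equality holds, then $W$ is isotopic to a totally geodesic surface.
\end{theorem}

The second allows us to treat symmetries as isometries, as is done tacitly in \cite{Adams}. See Theorem H of \cite{DL} and its extension there to manifolds with cusps.

\begin{theorem}\label{actions}
A smooth action of a finite group on a hyperbolic 3-manifold with torus boundary preserves some hyperbolic metric.
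\end{theorem}

The third is the hyperbolization theorem of Thurston and Perelman \cite[\S1.7]{AFW}.

\begin{theorem}\label{hyperbolization}
Let $N$ be a connected orientable 3-manifold with torus boundary. Suppose that $\pi_2(N)=0$, that $\pi_1(N)$ is not virtually abelian, and that every $\ZZ^2$ in $\pi_1(N)$ is conjugate into the image of the fundamental group of a boundary torus. Then $N$ is hyperbolic.
\end{theorem}

The idea of the proof is as follows. We consider finitely many cyclic gluings of the pieces, which we call necklaces, and choose one of least volume. By Theorem \ref{doubling}, doubling either half of it gives another necklace of least volume. Unless we already have the replicant, some such double has more mirror gluings than before. So the replicant has least volume.

This one paragraph replaces the calculus of cyclic words, the filtration by palindromes and the linear relations in \cite[\S\S2.2, 3.5, 3.6]{Adams}, which is the only earlier proof we know. It also treats separating and nonseparating decompositions together. Doubling halves, passing to a $2m$-fold cover and reducing to the orientable case are all ideas from \cite{Adams}. The extremal argument is adapted from the usual proof of the chessboard estimate in statistical mechanics; see \cite{FILS} and \cite[Thm.~5.8]{Biskup}.

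Two further points need attention. First, Theorem \ref{doubling} applies only once the double is known to be hyperbolic. The relations in \cite{Adams} can run in a cycle, and then we do not see how they yield hyperbolicity (Example \ref{cycle}). We therefore prove directly that necklaces are hyperbolic. We use an Euler characteristic count of the kind developed by Casson and Lackenby \cite{LackenbySurg} and by Futer and Gu\'eritaud \cite{FG}; a related count appears in \cite[\S5]{Adams}. Second, \cite{Adams} states that equality holds exactly when the cutting surfaces are totally geodesic. This condition is necessary but not sufficient, because the surfaces must also meet at equal angles.

In Section 2, we state and prove the main theorem. In Section 3, we deduce its iterated form and give an example showing that the condition on angles is needed.

\section{The main theorem for a starburst}

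\subsection{Definitions and statement of the theorem}

Our terminology is that of \cite{Adams}.

\begin{definition}
An \emph{$m$-sheeted starburst} in a 3-manifold $M$ is a family $\bS=\{\Sigma_1,\dots,\Sigma_m\}$ of properly embedded two-sided surfaces, any two of which meet in the same properly embedded 1-manifold $E$, the \emph{axis}. Near $E$, the surfaces look like the product of $E$ with $m$ diameters of a disk. Each component of each $\Sigma_i\setminus E$ is given a normal direction, and the $2m$ directions at any component of $E$ all point the same way around it. The axis may be empty, and it is empty if $m=1$.
\end{definition}

In \cite{Adams}, these normal directions are recorded by a two-coloring. The \emph{piece} of the starburst is $P=M\dbs\bigcup_i\Sigma_i$, which is usually disconnected. Its boundary is $V^1\cup V^2\cup H$, where $H$ comes from $\partial M$, and the normal direction points inward along $V^1$ and outward along $V^2$. The components of $V^1$ and $V^2$ are the \emph{faces} of $P$. They meet along $C=V^1\cap V^2$, which consists of $2m$ copies of $E$. Thus
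\begin{equation}\label{gluing}
\text{$M=P/\phi$, where $\phi\colon V^2\xrightarrow{\ \cong\ } V^1$ preserves $C$, and its orbits in $C$ have size $2m$.}
\end{equation}

\begin{definition}
The \emph{replicant} $D^{2m}(P)$ is a cycle of $2m$ copies of $P$, glued by the identity alternately along $V^1$ and along $V^2$. If it is hyperbolic, we call $P$ \emph{$2m$-hyperbolic} and put
\[
\vol^{2m}(P)=\frac{1}{2m}\vol\bigl(D^{2m}(P)\bigr).
\]
Each component $Q$ of $H$ lies in a component of $\partial M$, and the copies of $Q$ make up some components of $\partial D^{2m}(P)$. We call $P$ \emph{boundary-compatible} if, for every $Q$, the former has Euler characteristic zero exactly when the latter do.
\end{definition}

\begin{theorem}\label{main}
Let $\bS$ be an $m$-sheeted starburst in a 3-manifold $M$, and suppose that its piece $P$ is $2m$-hyperbolic and boundary-compatible.
\begin{enumerate}
\item[(a)] $M$ is hyperbolic, and $\vol(M)\geq\vol^{2m}(P)$.
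\item[(b)] If equality holds, then each $\Sigma_i$ is isotopic to a totally geodesic surface.
\item[(c)] If all the $\Sigma_i$ are totally geodesic, then equality holds if and only if consecutive surfaces meet at angle $\pi/m$ along every component of $E$.
\end{enumerate}
\end{theorem}

We show below that boundary compatibility is automatic when $M$ has torus boundary. If $\bS$ separates such an $M$ into a cycle $M_1,\dots,M_{2m}$, then $P=\coprod_i M_i$, and (a) is the bound $\vol(M)\geq\sum_i\vol^{2m}(M_i)$ of \cite[\S2.1]{Adams}.

\begin{warning}
The condition on angles in (c) is absent from \cite{Adams}. It is vacuous if $E=\emptyset$, but in general the statement is false without it. See Example \ref{counterexample}.
\end{warning}

\subsection{Reduction to the orientable case with torus boundary}

Let $\Gamma$ be a graph in the interior of a compact surface $F$, with all vertices of valence $2m$. We allow components that are circles without vertices. A \emph{region} is a component $R$ of $F\dbs\Gamma$, and $c(R)$ is its number of corners. If $\Gamma$ has $v$ vertices, then there are $mv$ edges and $2mv$ corners. Hence
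\begin{equation}\label{euler}
\chi(F)=\sum_R\kappa(R),\qquad\text{where}\qquad \kappa(R)=\chi(R)-\frac{m-1}{2m}\,c(R).
\end{equation}

Write $D=D^{2m}(P)$. Applied to $\partial D$, formula \eqref{euler} shows that every component $Q$ of $H$ has $\kappa(Q)\leq0$, with equality exactly when its copies form tori or Klein bottles. Applied to $\partial M$, it then shows that no component has positive Euler characteristic, and that $\kappa(Q)=0$ whenever $Q$ lies in a torus. In particular, $P$ is boundary-compatible if $M$ has torus boundary.

Now double $M$ along its boundary components of negative Euler characteristic, and then take the orientation double cover, carrying the starburst along. By boundary compatibility, the first step doubles $D$ along its geodesic boundary. The second replaces the result by a double cover. So the new manifold $M'$ satisfies the hypotheses, and it is orientable with torus boundary.

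It suffices to prove the theorem for $M'$. Indeed, $M$ is the quotient of $M'$ by a group of order four, which acts isometrically by Theorem \ref{actions}. Both sides of the inequality scale by four, so (a) and (c) pass to $M$. For (b), the totally geodesic representative of an invariant surface is unique, hence invariant, and nearest-point projection gives an equivariant homotopy to it. The surface in $M$ is therefore homotopic to a totally geodesic one, and homotopic incompressible surfaces are isotopic \cite{Waldhausen,Heil}.

For the rest of this section, $M$ is oriented and has torus boundary. Thus $\kappa(Q)=0$ for every component $Q$ of $H$.

\subsection{Proof of the volume bound}

\begin{construction}
A \emph{necklace} is built from copies $P_k$ of $P$, indexed by $k\in\ZZ/2m$. One of the surfaces $V^1,V^2$ of $P_k$ is glued to $P_{k-1}$, and the other is glued to $P_{k+1}$. We call the gluing of $P_k$ to $P_{k+1}$ the $k$th \emph{joint}. Each joint must be $\phi$, $\phi^{-1}$, or the identity map of $V^1$ or $V^2$, and in the last case we call it a \emph{fold}. We require the composite of the $2m$ joints to be the identity on $C$, so that the pieces close up around an axis, again denoted $E$.

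There are finitely many necklaces. Each is an orientable 3-manifold: give $P_k$ the orientation of $P$ or its opposite according to whether $V^2$ or $V^1$ is glued to $P_{k+1}$. Each has torus boundary by \eqref{euler}. Two of them are distinguished:
\begin{itemize}
\item If all joints are folds, the necklace is $D$.
\item If all joints are $\phi$, we call the necklace $\widehat M$. By \eqref{gluing}, shifting the index $k$ gives a free action of $\ZZ/2m$ on $\widehat M$ with quotient $M$.
\end{itemize}

In any necklace $N$, the faces at joints $k$ and $k+m$ form a properly embedded two-sided surface $W$, which we call a \emph{wall}. It divides $N$ into two halves of $m$ pieces each. The double of either half is a necklace, because the composite of its joints is a map followed by its inverse. So $N^W$ is a disjoint union of two necklaces.
\end{construction}

Part (a) comes from the following two propositions. The first is proved in Subsection \ref{hyperbolicity subsection}.

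\begin{proposition}\label{hyperbolic}
Every necklace is hyperbolic.
\end{proposition}

\begin{proposition}\label{least}
The replicant $D$ has least volume among all necklaces. If $N$ is any necklace of least volume and $W$ is a wall, then both necklaces in $N^W$ have least volume, and $W$ is isotopic to a totally geodesic surface.
\end{proposition}

An example shows why we do not simply keep doubling.

\begin{example}\label{cycle}
Let $m=3$, and describe a necklace by listing its joints, with $1$ for a fold. Put $N_\pm=(1,1,1,\phi^{\pm1},1,\phi^{\mp1})$. Doubling along the wall at joints 1 and 4 turns $N_+$ into $D\sqcup N_-$, and it turns $N_-$ into $D\sqcup N_+$. The other walls give nothing new. So the process never ends, and Theorem \ref{doubling} alone does not show that $N_\pm$ is hyperbolic. Once that is known, however, one step shows that if $N_\pm$ has least volume, then so does $D$.
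\end{example}

\begin{proof}[Proof of Proposition \ref{least}]
Let $N$ have the least volume $v$, and write $N^W=N'\sqcup N''$. By Proposition \ref{hyperbolic} and Theorem \ref{doubling},
\[
2v\geq\vol(N')+\vol(N'')\geq2v.
\]
Equality holds throughout, which proves the second assertion.

Among the necklaces of least volume, choose $N$ with the largest number of folds, say $n$. Suppose that some joint is not a fold, and let $W$ be the wall at that joint. At least $n-1$ folds of $N$ lie off $W$, and each occurs twice in $N'\sqcup N''$. Doubling creates four more folds along $W$. So $N'$ and $N''$ have at least $2n+2$ folds between them, and one of them has more than $n$. This contradicts the choice of $N$. Hence all joints are folds, and $N=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The regular cover $\widehat M$ is hyperbolic by Proposition \ref{hyperbolic}, so $M$ is hyperbolic by Theorem \ref{actions}. Proposition \ref{least} gives
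\[
2m\vol(M)=\vol(\widehat M)\geq\vol(D)=2m\vol^{2m}(P).\qedhere
\]
\end{proof}

\subsection{Proof of hyperbolicity}\label{hyperbolicity subsection}

\begin{proof}[Proof of Proposition \ref{hyperbolic}]
Let $N$ be a necklace. If $m\leq2$, doubling along each of the $m$ walls in turn makes every joint a fold, so $N$ is hyperbolic by Theorem \ref{doubling}.

Suppose that $m\geq3$. We check the hypotheses of Theorem \ref{hyperbolization} for each component of $N$. All regions below have sides alternately in $V^1$ and $V^2$, so they have an even number of corners. A disk with four corners has $\kappa=2/m-1<0$. Therefore
\begin{equation}\label{corners}
\text{a region with corners has $\kappa<0$, unless it is a bigon, which has $\kappa=1/m$.}
\end{equation}
In particular $H$ has no corners, so $C$ consists of circles.

\smallskip
\textbf{The pieces are convex.}
The dihedral group of order $2m$ acts on $D$ with fundamental domain $P$, and by Theorem \ref{actions} we may take it to act isometrically. The faces of $P$ lie in mirrors, so they are totally geodesic and meet at angle $\pi/m$. Hence, with $H$ deleted, the universal cover $\widetilde P$ of any component of $P$ is a convex polyhedron in $\mathbb H^3$. Its edges are the lifts of $C$, and we call the lifts of $H$ its \emph{cusps}. Convexity gives the following facts.
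\begin{enumerate}
\item[(i)] Two distinct faces of $\widetilde P$ share at most one edge.
\item[(ii)] If a nontrivial $g\in\pi_1(P)$ preserves two distinct faces of $\widetilde P$, then it preserves an edge or cusp adjacent to both. For if $g$ is loxodromic, both faces contain its axis, and if $g$ is parabolic, both run into the cusp at its fixed point.
\item[(iii)] Each component of $P$ is aspherical, and its fundamental group is not virtually abelian. For either it is a component of $D$, or it has a face, which is a $\pi_1$-injective hyperbolic surface of finite area bounded by closed geodesics.
\end{enumerate}

\smallskip
\textbf{Spheres, disks and tori can be simplified.}
Let $f\colon F\to N$ be a map of a sphere, a disk or a torus into the interior of $N$, with $f(\partial F)$ in the interior of some $P_k$. In general position, the preimage of the faces is a graph $\Gamma$ as in \eqref{euler}, with vertex set $f^{-1}(E)$, and each region maps into a copy of $P$. Homotope $f$ rel $\partial F$ to minimize first the number of vertices of $\Gamma$ and then the number of its circles.

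No region is a bigon. If one were, then by (i) its two corners would lift to the same edge of $\widetilde P$. So a side $\alpha$ of the bigon would be homotopic, within its face and rel endpoints, into $E$. That face lies in a wall $W$, and $\alpha$ is an arc of the 1-manifold $f^{-1}(W)$ between consecutive crossings of $E$. Homotope $\alpha$ across $E$ within $W$, and extend to $F$ using a product neighborhood of $W$. This removes two vertices and creates none, a contradiction.

Next, let $R$ be a disk or annulus region without corners and disjoint from $\partial F$. The universal cover of $R$ cannot lift to $\widetilde P$ with all of its boundary in one face. Otherwise, by convexity, we could homotope $R$ rel boundary into the interior of that face and push it through, removing at least one circle. So there is no such disk, and every such annulus lifts to a strip between two distinct faces.

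If $\Gamma\neq\emptyset$, it now follows from \eqref{corners} that every region has $\kappa\leq0$, with equality only for annuli without corners. But $\chi(F)\geq0$. By \eqref{euler}, \emph{either $f(F)$ lies in one piece, or $F$ is a torus cut into annuli by parallel essential circles.}

Taking $F$ to be a sphere gives $\pi_2(N)=0$ by (iii). Taking $F$ to be a disk shows that the pieces are $\pi_1$-injective. By (iii) again, $\pi_1(N)$ is not virtually abelian.

\smallskip
\textbf{Every $\ZZ^2$ is peripheral.}
Let $F$ be a torus and let $f$ be $\pi_1$-injective. If $f(F)$ lies in one piece, then $\pi_1(F)$ is a parabolic group preserving a cusp of $\widetilde P$, and we are done.

Otherwise, let $g\in\pi_1(F)$ be the class of the circles of $\Gamma$. Lift $f$ to the universal cover $\widetilde N$, which is tiled by copies of the polyhedra $\widetilde P$. The annuli lift to a chain of $g$-invariant strips, each running between two distinct faces of a tile. By (ii), each of these two faces has a $g$-invariant boundary line, and the two lines lie in one component $Z$ of the preimage of $E\cup\partial N$. A lifted face has at most one $g$-invariant boundary line, since it covers a surface of negative Euler characteristic. Consecutive strips share a face, so all strips determine the same $Z$.

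The group $\pi_1(F)$ permutes the strips and commutes with $g$, so it preserves $Z$. A component of the preimage of $E$ has cyclic stabilizer. Hence $Z$ covers a boundary torus, and $\pi_1(F)$ is peripheral. Theorem \ref{hyperbolization} now applies.
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The double $M^{\Sigma_i}$ is assembled from $P$ and a mirror copy $\overline P$. Interchange the names $V^1$ and $V^2$ on $\overline P$. Then every gluing takes $V^2$ to $V^1$, and $2m$ sectors surround each component of the axis. So $M^{\Sigma_i}$ has the form \eqref{gluing}, with piece $P\sqcup\overline P$ and replicant $D\sqcup D$. The proof of (a) used the starburst only through \eqref{gluing}, so it applies to $M^{\Sigma_i}$. Together with Theorem \ref{doubling}, it gives
\[
2\vol(M)\geq\vol(M^{\Sigma_i})\geq2\vol^{2m}(P).
\]
If $\vol(M)=\vol^{2m}(P)$, then the first inequality is an equality, so $\Sigma_i$ is isotopic to a totally geodesic surface.
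\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Give $P$ the metric it inherits from $M$. If all the angles are $\pi/m$, then $2m$ copies of this metric fit together to a hyperbolic metric on $D$, and equality holds.

Conversely, suppose that equality holds, so that $\widehat M$ has least volume. Let $\theta_1,\dots,\theta_{2m}$ be the consecutive angles around a component of $E$ in $M$. Any $m$ consecutive angles sum to $\pi$. Choose the lift of this component to $\widehat M$ at which $P_k$ has angle $\theta_k$. The double $N$ of $P_1\cup\dots\cup P_m$ inherits a hyperbolic metric, and its angles there are
\[
\theta_1,\dots,\theta_m,\theta_m,\dots,\theta_1.
\]
By Proposition \ref{least}, $N$ has least volume, so each of its walls is isotopic to a totally geodesic surface. A lifted wall therefore has a round circle at infinity. Each of its faces is a totally geodesic region bounded by complete geodesics, so it is the convex hull of its points at infinity, and it lies in the plane spanned by that circle. Thus the walls of $N$ are not bent along the axis. For the wall at the first joint, this says
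\[
\theta_2+\dots+\theta_m+\theta_m=\pi=\theta_2+\dots+\theta_m+\theta_{m+1}.
\]
So $\theta_m=\theta_{m+1}$. The numbering could start at any sector, so all the angles equal $\pi/m$.
\end{proof}

\section{Iterated replicants and an explicit example}

\subsection{The main theorem for a starburst in an \texorpdfstring{$\ell$}{l}-piece}

An \emph{$\ell$-piece} \cite[\S2.3]{Adams} is a 3-manifold with $\ell$ pairs of distinguished surfaces in its boundary, any two surfaces meeting in a 1-manifold. For $\bfm=(2m_1,\dots,2m_\ell)$, its replicant $D^{\bfm}$ is formed by replicating over the pairs in turn. If this is hyperbolic, the piece is \emph{$\bfm$-hyperbolic}, and $\vol^{\bfm}$ is the volume of the replicant divided by $\prod_j 2m_j$. Cutting an $(\ell-1)$-piece $M$ along a starburst gives an $\ell$-piece $M\dbs\bS$, whose last pair is $(V^1,V^2)$.

\begin{corollary}
Let $\bS$ be an $m_\ell$-sheeted starburst in an $(\ell-1)$-piece $M$, and put $\bfm'=(2m_1,\dots,2m_{\ell-1})$. Suppose that $M\dbs\bS$ is $\bfm$-hyperbolic, and that the replicated starburst in $D^{\bfm'}(M)$ has a boundary-compatible piece. Then $M$ is $\bfm'$-hyperbolic, and
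\[
\vol^{\bfm'}(M)\geq\vol^{\bfm}(M\dbs\bS).
\]
Parts (b) and (c) of Theorem \ref{main} hold for the replicated surfaces.
\end{corollary}

\begin{proof}
The piece of the replicated starburst is $D^{\bfm'}(M\dbs\bS)$, and its $2m_\ell$-replicant is $D^{\bfm}(M\dbs\bS)$. Apply Theorem \ref{main} and divide by $\prod_{j<\ell}2m_j$.
\end{proof}

\subsection{Totally geodesic surfaces without equality}

\begin{example}\label{counterexample}
Let $T$ be the exterior of a vertical twist of three crossings in a ball, with the left and right hemispheres as its faces. Then $D^{2n}(T)$ is the exterior of the pretzel link $(3,-3,\dots,3,-3)$ with $2n$ twist regions. It is hyperbolic for $n\geq2$, by the Bonahon--Siebenmann classification of non-hyperbolic arborescent links \cite[Thm.~1.5]{FG}.

Let $M=D^6(T)$. By Theorem \ref{actions}, its three mirrors are totally geodesic, and consecutive mirrors meet at angle $\pi/3$. Discard one of them. The other two form a 2-sheeted starburst, which separates $M$ into two copies of $T$ and two doubles of $T$ along a face. Their 4-replicants are $D^4(T)$ and $D^8(T)$ respectively, so Theorem \ref{main} applies. Both surfaces are totally geodesic, but the angles are $\pi/3$ and $2\pi/3$. By (c), the inequality is strict.

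The volumes computed in \cite[Table 3]{Adams} confirm this. They give
\[
\vol(M)=6\vol^6(T)\approx26.7015,\qquad\text{while the bound is}\qquad 2\vol^4(T)+4\vol^8(T)\approx25.6684.
\]
\end{example}

\end{document}
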